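\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ka}{\kappa}
\newcommand{\be}{\beta}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\baselineskip=17pt

\title[A dimension-free criterion for non-empty interior]
{Multidimensional self-affine sets: a dimension-free criterion for non-empty interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_M$ be the attractor of $\{Mv-u, Mv+u\}$, where $M$ is a contracting real
$d\times d$ matrix with cyclic vector $u$. Hare and Sidorov proved that $A_M$ has
interior points when $|\det M|\ge 2^{-1/d}$, and asked for a bound that does not
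depend on $d$. We show that $A_M$ contains a neighbourhood of the origin whenever
$|\det M|\ge \sqrt e/2=0.8243\ldots$

We also show that this constant cannot be lowered to the volume bound $1/2$, or to
any number below $(\sqrt5-1)/2$. For $m$ equally spaced collinear digits, the
threshold lies between $2/(m+2)$ and $e/m$ in every dimension $d\ge2$, and it is
asymptotic to $2/m$ in the plane.
\end{abstract}

\maketitle

\section{Non-empty interior}

Throughout, $d\ge2$ and $M$ is a real $d\times d$ matrix which is {\em contracting},
that is, has spectral radius less than~$1$. For a finite set $D\subset\R^d$, the
iterated function system (IFS) $\{Mv+w\}_{w\in D}$ has the attractor
\[
A_{M,D}=\Bigl\{\sum_{k=0}^\infty M^kw_k \Bigm| w_k\in D\Bigr\}.
\]
The IFS is {\em non-degenerate} if $A_{M,D}$ lies in no affine hyperplane.
A vector $u$ is {\em cyclic} if $u,Mu,M^2u,\dots$ span $\R^d$. For such a vector we
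write $A_M=A_{M,\{-u,u\}}$. An {\em address} of $x\in A_M$ is a sequence of signs
$a_k\in\{\pm1\}$ with $x=\sum_{k\ge0}a_kM^ku$.

Hare and Sidorov \cite[Theorem~1.1]{HS3} proved that $A_M$ has non-empty interior if
$|\det M|\ge2^{-1/d}$. They asked in \cite[Remark~1.2]{HS3} whether one constant less
than~$1$ works in all dimensions. We answer this in the affirmative.

\begin{thm}\label{thm:main}
If
\[
|\det M|\ge \frac12\Bigl(1+\frac1{2d-2}\Bigr)^{d-1},
\]
then $A_M$ contains a neighbourhood of the origin. In particular, this holds for
every $d$ if
\[
|\det M|\ge\frac{\sqrt e}2=0.8243\ldots
\]
\end{thm}

\begin{rmk}
Since $\vol A_M\le2|\det M|\vol A_M$, the attractor is a null set if
$|\det M|<\frac12$. One might hope that $|\det M|>\frac12$ guarantees an interior
point. This fails for every $d\ge2$: in Section~\ref{sec:empty} we give attractors
with empty interior for which $|\det M|$ is arbitrarily close to
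$\frac{\sqrt5-1}2=0.6180\ldots$
\end{rmk}

The proof applies to other digit sets as well. For $\ka>1$ put
\[
c_d(\ka)=\frac1\ka\Bigl(1+\frac{1-1/\ka}{d-1}\Bigr)^{d-1},
\qquad\text{so that}\qquad c_d(\ka)<\frac{e^{1-1/\ka}}{\ka}<1.
\]
The first bound in Theorem~\ref{thm:main} is $c_d(2)$.

\begin{thm}\label{thm:digits}
Let $D$ have $m\ge2$ elements. Then $A_{M,D}$ has non-empty interior in each of the
following cases:
\begin{enumerate}
\item $D=\{0,u,\dots,(m-1)u\}$ with $u$ cyclic, and $|\det M|\ge c_d(m)$;
\label{case:collinear}
\item the IFS is non-degenerate and $|\det M|\ge\bigl(1-\frac1m\bigr)e^{1/m}$.
\label{case:general}
\end{enumerate}
\end{thm}

The problem goes back to G\"unt\"urk's work on simultaneous expansions
\cite{Gunturk}. For diagonal $2\times2$ matrices with distinct positive eigenvalues,
Dajani, Jiang and Kempton \cite{DJK} showed that the origin is an interior point when
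both eigenvalues exceed $1/1.05$. Hare and Sidorov \cite{HS1} replaced this by
$1/1.202$, and proved that some bound of this kind exists in each dimension. They
treated all $2\times2$ matrices in \cite{HS2}, and obtained the bound $2^{-1/d}$ in
\cite{HS3} by writing $A_M$ as a sum of $d$ connected sets. Feng and Feng \cite{FF}
give criteria in a different setting, namely for almost all translations when the
linear parts have norm less than~$\frac12$.

We shall instead find a convex body that is covered by its images under the IFS.
For two digits, the operation on convex sets that we use is the one introduced by
Banaszczyk \cite{Ban} for vector balancing. Its role in the proof of the Koml\'os
conjecture by Guo, Fang and Lu \cite{GFL} suggested trying it here, although we need
no result from either paper. Those papers fix the step length and control Gaussian
measure or directional total variation. We choose a new step length each time so as
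to gain Lebesgue measure, and then recover a fixed step length by averaging.

Sums and differences of sets are taken elementwise. Fix a number $\ka>1$ and a convex
polytope $E\subset\R^d$, possibly of lower dimension, such that
\begin{gather}
\ka E\subset D+E, \label{eq:cover}\\
\text{no proper $M$-invariant subspace of $\R^d$ contains $E-E$.}\label{eq:span}
\end{gather}
The case to keep in mind is $D=\{-u,u\}$, $E=[-u,u]$, $\ka=2$. For a compact convex
set $C$ and $h\ge0$ define
\[
C\ominus hE=\{x\mid x+hE\subset C\},\qquad T_h(C)=(C\ominus hE)+\ka hE.
\]
Both sets are compact and convex, and they may be empty.

\begin{lemma}\label{lem:basic}
Let $C,C'$ be compact convex sets and let $h,h',t>0$. Then
\begin{enumerate}
\item $T_1(C)\subset C+D$;
\item $T_h(C)+T_{h'}(C')\subset T_{h+h'}(C+C')$;
\item $T_{th}(tC)=tT_h(C)$, and $T_h(C+p)=T_h(C)+p$ for all $p\in\R^d$.
\end{enumerate}
\end{lemma}

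\begin{proof}
By \eqref{eq:cover} we have $T_1(C)\subset(C\ominus E)+E+D\subset C+D$, which is (1).
As $E$ is convex, $hE+h'E=(h+h')E$. Hence
\[
(C\ominus hE)+(C'\ominus h'E)\subset(C+C')\ominus(h+h')E,
\]
and adding $\ka(h+h')E$ to both sides gives (2). Part (3) follows from the definition.
\end{proof}

We recall three standard facts about mixed volumes; see
\cite[Sections~5.1 and~7.2]{Schneider}. Let $P$ be a convex polytope with non-empty
interior, whose facets have outer unit normals $n_i$ and $(d-1)$-dimensional volumes
$F_i$. For a non-empty compact convex set $L$ put
\[
s_L(n)=\max_{x\in L}\langle x,n\rangle,\qquad V(P,L)=\frac1d\sum_iF_i\,s_L(n_i).
\]
Then
\begin{align}
V(P,P)&=\vol P,\label{eq:mv1}\\
V(P,L)&\ge(\vol P)^{(d-1)/d}(\vol L)^{1/d},\label{eq:mv2}\\
\vol(P+L)&\ge\vol P+d\,V(P,L).\label{eq:mv3}
\end{align}
Here \eqref{eq:mv2} is Minkowski's first inequality. Inequality \eqref{eq:mv3} holds
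because, for $t\ge0$, $\vol(P+tL)$ is a polynomial in $t$ with non-negative
coefficients which begins $\vol P+d\,V(P,L)t$.

\begin{lemma}\label{lem:volume}
For every convex polytope $C$ with non-empty interior there is $h>0$ such that
$T_h(C)$ is a convex polytope and
\[
\vol T_h(C)\ge\frac{\vol C}{c_d(\ka)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(3) we may assume that $\vol C=1$. If $n_1,\dots,n_N$ are the
outer unit normals to the facets of $C$, then
\begin{equation}\label{eq:erosion}
C\ominus hE=\{x\mid\langle x,n_i\rangle\le s_C(n_i)-hs_E(n_i),\ 1\le i\le N\}.
\end{equation}
The volume of this set is continuous in $h$, by dominated convergence. It equals $1$
at $h=0$. It vanishes for large $h$, since $E$ has more than one point by
\eqref{eq:span}. We can therefore choose $h>0$ so that the polytope $P=C\ominus hE$
satisfies
\[
\vol P=\theta^d,\qquad\text{where}\quad\theta=\frac{\ka(d-1)}{\ka d-1}\in(0,1).
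\]

Each facet of $P$ lies in the boundary of one of the half-spaces in
\eqref{eq:erosion}. Thus its outer normal $n$ satisfies $hs_E(n)=s_C(n)-s_P(n)$.
Summing over the facets and using \eqref{eq:mv1} and \eqref{eq:mv2}, we get
\[
hV(P,E)=V(P,C)-\vol P\ge\theta^{d-1}-\theta^d.
\]
Now \eqref{eq:mv3}, applied to the polytope $T_h(C)=P+\ka hE$, gives
\[
\vol T_h(C)\ge\theta^d+\ka d(\theta^{d-1}-\theta^d)
=\theta^{d-1}\bigl(\ka d-(\ka d-1)\theta\bigr)
=\ka\theta^{d-1}=\frac1{c_d(\ka)}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:volume} gives no control over $h$, whereas the IFS corresponds to
$h=1$. The next proof removes this difficulty by adding up all the bodies in an orbit.

\begin{prop}\label{prop:fixed}
If $|\det M|\ge c_d(\ka)$, then there is a non-empty compact convex set $K$ with
\begin{equation}\label{eq:fixed}
K\subset T_1(MK).
\end{equation}
If $E=-E$, then $K$ can be chosen with $K=-K$.
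\end{prop}

\begin{proof}
Let $C_0=[-1,1]^d$. Since $M$ is invertible, Lemma~\ref{lem:volume} yields,
inductively, numbers $h_n>0$ and convex polytopes $C_{n+1}=T_{h_n}(MC_n)$ with
\[
\vol C_{n+1}\ge\frac{|\det M|}{c_d(\ka)}\vol C_n\ge\vol C_n.
\]
Put $H_n=h_0+\dots+h_{n-1}$ for $n\ge1$.

Choose a norm on $\R^d$ in which $M$ has operator norm $\rho<1$, and write
$\|C\|=\max_{x\in C}\|x\|$. With $b=(\ka+1)\|E\|$, the definition of $T_h$ gives
$\|C_{k+1}\|\le\rho\|C_k\|+bh_k$. Summing over $0\le k<n$, we obtain
\begin{equation}\label{eq:bounded}
(1-\rho)\sum_{k=0}^n\|C_k\|\le\|C_0\|+bH_n.
\end{equation}
The numbers $\|C_k\|$ are bounded away from zero, because $\vol C_k\ge\vol C_0$.
Hence $H_n\to\infty$. Set
\[
K_n=H_n^{-1}(C_0+\dots+C_{n-1})
\]
and pick any $z_n\in H_n^{-1}C_n$. By \eqref{eq:bounded}, all the sets $K_n$ and all
the points $z_n$ lie in one ball. By Lemma~\ref{lem:basic}(2) and~(3),
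\begin{equation}\label{eq:almost}
K_n+z_n\subset H_n^{-1}C_0+H_n^{-1}\sum_{k=0}^{n-1}T_{h_k}(MC_k)
\subset H_n^{-1}C_0+T_1(MK_n).
\end{equation}

By the Blaschke selection theorem we may pass to a subsequence along which
$z_n\to z$ and $K_n$ converges in the Hausdorff metric to a non-empty compact convex
set $K'$. Let $x\in K'$, and take $x_n\in K_n$ with $x_n\to x$. By \eqref{eq:almost},
\[
x_n+z_n=w_n+y_n+\ka q_n,\qquad\text{where } w_n\to0,\quad y_n+E\subset MK_n,\quad q_n\in E.
\]
Along a further subsequence $q_n\to q\in E$. Then $y_n$ tends to a point $y$ with
$y+E\subset MK'$ and $x+z=y+\ka q$. This proves that $K'+z\subset T_1(MK')$.

Finally, put $p=(I-M)^{-1}z$ and $K=K'+p$. Then
\[
K=K'+z+Mp\subset T_1(MK')+Mp=T_1(MK).
\]
If $E=-E$, then each $C_n$ is symmetric about the origin. We may then take $z_n=0$,
and $K=K'$ is symmetric too.
\end{proof}

\begin{lemma}\label{lem:interior}
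A non-empty compact convex set $K$ satisfying \eqref{eq:fixed} has non-empty interior
and is contained in $A_{M,D}$.
\end{lemma}

\begin{proof}
Let $W$ be the linear span of $K-K$. The set $P=MK\ominus E$ is non-empty by
\eqref{eq:fixed}, and $P+E\subset MK$. Hence both $P-P$ and $E-E$ lie in $MW$.
Since $K\subset P+\ka E$, it follows that $W\subset MW$, and so $W=MW$ by comparing
dimensions. Thus $W$ is an $M$-invariant subspace containing $E-E$. By
\eqref{eq:span} we have $W=\R^d$, so the convex set $K$ has non-empty interior.

By Lemma~\ref{lem:basic}(1) we have $K\subset D+MK$. Starting from any $x_0\in K$, we
can therefore write $x_k=w_k+Mx_{k+1}$ with $w_k\in D$ and $x_{k+1}\in K$ for all
$k\ge0$. As $M^kx_k\to0$, we get $x_0=\sum_{k\ge0}M^kw_k\in A_{M,D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D=\{-u,u\}$, $E=[-u,u]$ and $\ka=2$. Then \eqref{eq:cover} holds with equality,
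and \eqref{eq:span} holds because $u$ is cyclic. By Proposition~\ref{prop:fixed} and
Lemma~\ref{lem:interior}, $A_M$ contains a convex set $K=-K$ with non-empty interior.
Such a set is a neighbourhood of the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digits}]
Again it is enough to choose $E$ and $\ka$ satisfying \eqref{eq:cover},
\eqref{eq:span} and $|\det M|\ge c_d(\ka)$. In case~(\ref{case:collinear}) take
$E=[0,u]$ and $\ka=m$.

In case~(\ref{case:general}) let $\Delta$ be the convex hull of
$D=\{u_1,\dots,u_m\}$, and take $E=(m-1)\Delta$ and $\ka=m/(m-1)$. Then
$c_d(\ka)<(1-\frac1m)e^{1/m}$. A point of $\ka E$ has the form $\sum t_ju_j$ with
$t_j\ge0$ and $\sum t_j=m$. Some $t_j$ is at least~$1$, so the point lies in $u_j+E$.
This gives \eqref{eq:cover}. If an $M$-invariant subspace contains $E-E$, then it
contains $D-D$, and $A_{M,D}$ lies in one of its translates. Hence non-degeneracy
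gives \eqref{eq:span}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} improves the bound $2^{-1/d}$ for every $d\ge3$, since
$c_3(2)=\frac{25}{32}<2^{-1/3}$ and $\sqrt e/2<2^{-1/4}$. For $d=2$ the bound
$2^{-1/2}$ of \cite{HS3} remains smaller than $c_2(2)=\frac34$, though that result
does not locate an interior point.

In terms of eigenvalues, it now suffices that all of them have modulus at least
$(\sqrt e/2)^{1/d}$, in place of $2^{-1/d^2}$. The order $1/d$ of the exponent is
optimal, because $A_M$ is a null set when all the moduli are below $2^{-1/d}$.
\end{rmk}

\section{Empty interior}\label{sec:empty}

In this section $D=\{0,u,\dots,(m-1)u\}$. For $m=2$ the sets $A_{M,D}$ and $A_M$ differ
only by a dilation and a translation. We show that a single eigenvalue can rule out
interior points, however close to the unit circle the others are.

\begin{thm}\label{thm:empty}
Suppose that either
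\begin{enumerate}
\item $m=2$ and $\be=\frac{1+\sqrt5}2$; or \label{case:golden}
\item $\be\ge2$ is an integer and $2\le m\le2\be-1$. \label{case:integer}
\end{enumerate}
Let $N$ be any contracting $(d-1)\times(d-1)$ matrix, let $u'\in\R^{d-1}$, and put
\[
M=\begin{pmatrix}1/\be&0\\0&N\end{pmatrix},\qquad u=\begin{pmatrix}1\\u'\end{pmatrix}.
\]
Then $A_{M,D}$ has empty interior.
\end{thm}

The proof combines two known ideas. Cs\"ornyei, Jordan, Pollicott, Preiss and Solomyak
\cite{CJPPS} used a dense family of thin sections to exclude interior points of certain
self-similar sets. Sidorov and Vershik \cite{SV} showed that in the golden base a dense
set of numbers has only countably many expansions; see Baker \cite{Baker} for the
analogues of this base for larger alphabets. We include the short argument.

\begin{proof}
Given digits $a_k\in\{0,\dots,m-1\}$, put $x_n=\sum_{k\ge0}a_{n+k}\be^{-k-1}$. The first
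coordinate of $\sum_{k\ge0}a_kM^ku$ is $\be x_0$, and
\begin{equation}\label{eq:orbit}
x_{n+1}=\be x_n-a_n,\qquad 0\le x_n\le\frac{m-1}{\be-1}.
\end{equation}
We claim that $(a_k)$ is eventually periodic whenever $x_0\in\Z[1/\be]$.

In case~(\ref{case:golden}) we have $\Z[1/\be]=\Z[\be]$, so $x_n=r_n+s_n\be$ with
$r_n,s_n\in\Z$. Also $0\le x_n\le\be$. The Galois conjugates $x_n'=r_n-s_n/\be$ satisfy
$x'_{n+1}=-x'_n/\be-a_n$. Both contractions $t\mapsto-t/\be$ and $t\mapsto-t/\be-1$ map
$[-\be,1]$ into itself, so the distance from $x_n'$ to this interval tends to zero.
Therefore the distance from $s_n\sqrt5=x_n-x'_n$ to $[-1,1+\sqrt5]$ tends to zero. For
large $n$ this forces $s_n\in\{0,1\}$, and hence
\[
x_n\in\{0,\ \be-1,\ 1,\ \be\}.
\]
If $x_n=0$, all the digits from $a_n$ on are $0$, and if $x_n=\be$, they are all $1$.
If neither value occurs, then by \eqref{eq:orbit} the sequence $x_n$ eventually
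alternates between $\be-1$ and $1$, and the digits alternate as well.

In case~(\ref{case:integer}), $x_n$ is an integer for large $n$, and so
$x_n\in\{0,1,2\}$. If $x_n=0$, all the digits from $a_n$ on are $0$, and if $x_n=2$,
they are all $2\be-2$. Otherwise $x_n=1$ and $a_n=\be-1$ for all large $n$. The claim
is proved.

Thus for each $x$ in the dense set $\Z[1/\be]$, the hyperplane
$\{v\in\R^d\mid v_1=\be x\}$ meets $A_{M,D}$ in an at most countable set. Since $d\ge2$,
every open ball meets one of these hyperplanes in an uncountable set. So $A_{M,D}$
contains no ball.
\end{proof}

Let $\tau(d,m)$ be the supremum of $|\det M|$ over all contracting $d\times d$ matrices
$M$ and cyclic vectors $u$ for which $A_{M,D}$ has empty interior.

\begin{cor}\label{cor:threshold}
For all $d\ge2$ and $m\ge2$,
\[
\frac{\sqrt5-1}2\le\tau(d,2)<\frac{\sqrt e}2
\qquad\text{and}\qquad
\frac2{m+2}\le\tau(d,m)\le c_d(m)<\frac em.
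\]
Moreover, $\tau(2,m)=2/m+O(m^{-2})$, so the bound in
Theorem~\ref{thm:digits}(\ref{case:collinear}) is asymptotically sharp in the plane.
\end{cor}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:digits}(\ref{case:collinear}). For the
lower bounds, apply Theorem~\ref{thm:empty} with $\be=\frac{1+\sqrt5}2$ and
$\be=\lfloor m/2\rfloor+1$ respectively. Take $N$ diagonal with distinct entries in
$(1/\be,1)$, and $u=(1,\dots,1)^T$. Then $u$ is cyclic, and $\det M\to1/\be$ as the
entries of $N$ tend to~$1$. For the last assertion, note that $c_2(m)=2/m-1/m^2$.
\end{proof}

\begin{rmk}
We have not determined the optimal dimension-free constant $\sup_d\tau(d,2)$, and we do
not know whether it equals $\frac{\sqrt5-1}2$. The matrices in Theorem~\ref{thm:empty}
form a null set, so our examples also leave open whether $A_M$ has non-empty interior
for almost every contracting $M$ with $|\det M|>\frac12$.
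\end{rmk}

\section{Addresses and power series}

A bound that does not depend on $d$ allows us to adjoin further eigenvalues to $M$.
We end with two applications of this. The first restricts the set of points with a
unique address, which is studied in \cite{HS3}.

\begin{cor}
If $|\det M|>\sqrt e/2$, then there is an open set $U\subset\R^d$, with
$0\in U\subset A_M$ and $\overline U=A_M$, each point of which has a continuum of
addresses.
\end{cor}

\begin{proof}
Choose $\mu\in(0,1)$, not an eigenvalue of $M$, with $\mu|\det M|\ge\sqrt e/2$. The
vector $(u,1)$ is cyclic for the block matrix $M\oplus\mu$. By Theorem~\ref{thm:main},
its attractor contains $B\times(-\varepsilon,\varepsilon)$ for some $\varepsilon>0$
and some open ball $B\subset\R^d$ centred at the origin. Let $x\in B$. Choosing one
address of $(x,t)$ for each $|t|<\varepsilon$ gives a continuum of distinct addresses
of $x$. Now let $U$ be the union of $B$ and its images under all finite compositions of
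the maps $v\mapsto Mv\pm u$. This set is open and dense in $A_M$, and each of its points
has a continuum of addresses.
\end{proof}

\begin{cor}
Let $z_1,z_2,\dots$ be a finite or infinite sequence in the open unit disc, invariant
under complex conjugation when counted with multiplicity. If
$\prod_j|z_j|\ge\sqrt e/2$, then some power series $f(z)=\sum_{k\ge0}a_kz^k$ with all
$a_k\in\{\pm1\}$ vanishes at every $z_j$, to at least the given multiplicity.
\end{cor}

\begin{proof}
If there is one term, then $z_1$ is real with $|z_1|>\frac12$, and the sums
$\sum\pm z_1^k$ fill an interval centred at~$0$. If there are $d\ge2$ terms, put
$p(z)=\prod_j(z-z_j)$. Let $M$ be multiplication by $z$ on $\R[z]/(p)$, and let $u=1$.
By Theorem~\ref{thm:main} the origin has an address $(a_k)$, that is, $f(M)u=0$. Since
$u$ is cyclic, $f(M)=0$. The minimal polynomial of $M$ is $p$, so $f$ has the required
zeros.

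An infinite sequence is an increasing union of finite conjugation-invariant
subsequences, each of which satisfies the hypothesis. The corresponding power series
have a subsequence that converges coefficientwise. It then converges locally uniformly
in the disc, together with all derivatives, and its limit has the required zeros.
\end{proof}

\end{document}
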